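# Identifying Spillover Effects When Take-up Is Strategic: Sharp Bounds and the Social Multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized saturation experiments in which one person's offer can change whether her peers take up treatment. Assuming that an extra offer never discourages anyone, we bound the population average outcome at every number of treated peers. The bounds have a closed form, hold at any group size, and place no functional form on outcomes. Strategic behavior adds to their width an amount that averages one minus the reciprocal of the social multiplier in take-up, which is itself identified. A network of take-up influences can be incorporated even if it is wrong. If it is right and sparse, the bounds at attainable take-up levels shrink to a point as groups grow. When take-up rates are heterogeneous across groups, we prove that the bounds for spillovers on the untreated are the sharp identified set in large groups, and that no valid confidence interval is appreciably shorter in finite ones. Estimation requires only sample means.

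## 1. Introduction

A randomized saturation experiment draws a treatment share for each group and then chooses at random which members receive an offer (Hudgens and Halloran, 2008). Under non-compliance, comparing saturations measures the effect of offers. Policymakers usually want something else: Alice's expected outcome when a given number of her neighbors actually receive treatment. DiTraglia, García-Jimeno, O'Keeffe-O'Donovan and Sánchez-Becerra (2023), henceforth DGOS, recover this average in a random coefficients model. Their central assumption, *individualized offer response* (IOR), says that Bob's take-up depends on nobody's offer but his own.

Spillovers themselves give people a reason to violate IOR. Using data from Crépon et al. (2013), DGOS estimate that the gain from job placement services rises with neighbors' take-up. They find no evidence against IOR in those data. But a worker who understood this pattern and could observe his neighbors would be more willing to enroll when they did. DGOS leave open whether average effects can be identified, or even bounded, without IOR.

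This paper answers that question under *monotone take-up*: an additional offer never leads anyone to drop out. This allows word of mouth, threshold behavior and games of strategic complements, with arbitrary heterogeneity across groups and arbitrary selection on outcomes.

The simplest form of our result is as follows. Suppose that person $i$ has $n$ neighbors, of whom $T_i$ are offered treatment and $B_i$ take it up. Let $Z_i$ be her own offer, and let $Y_i(0,k)\in[0,1]$ be her outcome if she is untreated and $k$ neighbors are treated. For $k\ge1$, put

$$a(k)=\sum_{t=k}^n \frac kt\,\mathbb E\big[Y_i\,\mathbb 1\{B_i=k\}\mid Z_i=0,\,T_i=t\big],$$

and define $\omega(k)$ in the same way with $Y_i$ replaced by one. Then

$$a(k)\;\le\;\mathbb E[Y_i(0,k)]\;\le\;a(k)+1-\omega(k). \tag{1}$$

The width $1-\omega(k)$ has two sources. Some groups never reach $k$ takers, a problem that also arises under IOR. Others jump past $k$ when one offer triggers a cascade. On average, cascades skip a fraction $1-1/\mathrm{SM}$ of the reachable levels, where SM is the social multiplier in take-up.

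We go beyond (1) in three ways.

First, the researcher may supply a *working network* that lists up to $\Delta$ people whom each offer might influence. The bounds remain valid whether or not this network is correct. If it is correct, averages over ranges of levels that every group can reach are point identified up to an error of order $\Delta/n$. This order cannot be improved.

Second, we prove that the bounds are sharp. In large groups without network data, every curve between them is consistent with the entire distribution of the data. In finite groups, with or without a network, every valid confidence interval must nearly contain them. Both results require take-up to be heterogeneous across groups.

Third, the bounds are means of bounded group-level statistics, so inference is elementary. With uniformly distributed saturations, the rate is $G^{-1/2}$ in the number of groups $G$, for any $n$. The normal approximation in DGOS assumes $G\log G/n\to0$.

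The closest work on strategic take-up is by Acerenza et al. (2025), who obtain sharp bounds from a linear program over response types and apply it to couples. The number of types grows doubly exponentially with group size. They show that supermodularity alone does not tighten bounds on average direct and indirect effects. Our identifying power comes instead from monotonicity in *offers*. Nibbering and Oosterveen (2025) bound local effects under monotone take-up, adding monotone response and selection assumptions and comparing offers to all peers with offers to none. Vazquez-Bare (2023) point identifies local effects in pairs, but in larger groups requires outcomes to be independent of peers' compliance types. Kang and Imbens (2016), Imai et al. (2021) and Hoshino and Yanagi (2024) identify complier effects defined relative to the assignment of offers. Wu (2025) uses continuous instruments and a threshold-crossing model.

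Our problem is also one of instrumental variables with a multivalued treatment. Monotonicity identifies an effect weighted by the first stage (Angrist and Imbens, 1995). Unweighted averages are identified when first-stage heterogeneity is one-dimensional (Imbens and Newey, 2009), but not from monotonicity alone (Kasy, 2014, as corrected by Hoderlein et al., 2017). The missing ingredient is each unit's first-stage slope. Our observation is that randomization *within* a group reveals a lower bound on that slope.

Several of our tools are borrowed. The lottery argument adapts the random chain of Lubell (1966), and $\omega(k)\le1$ is a relative of the identity of Ahlswede and Zhang (1990). Our network weight resembles the estimators of Hu et al. (2022). Missing outcomes are filled in as in Manski (1990). Our sharpness proofs use a pure-jump process with prescribed marginals, as Hobson (2016) does for martingales.

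Section 2 sets up the model, Section 3 contains the identification results, Section 4 treats inference, and Section 5 concludes. All proofs are in the appendix.

## 2. Notation and Assumptions

We observe $G$ independent and identically distributed groups and omit the group index. Each has $n+1$ members, with $n\ge2$. If sizes vary, everything below applies conditional on size. Member $i$ has offer $Z_i$, take-up $D_i$, outcome $Y_i$, and $B_i=\sum_{j\ne i}D_j$ treated neighbors. The number of offers in the group is $M$.

Let $\mathcal D(A)$ be the set of members who take up when the set $A$ is offered treatment. Each member $l$ also has an observed *circle* $\mathcal N_l$, which contains $l$, has at most $\Delta$ members, and is fixed before randomization. The circles form the working network. We call them *correct* if an offer to $l$ never changes take-up outside $\mathcal N_l$. We do not assume that they are correct. Without network data we use singleton circles $\mathcal N_l=\{l\}$, so that $\Delta=1$. These are correct exactly when IOR holds.

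A group's *type* consists of $\mathcal D$, its circles and its potential outcomes.

**Assumption 1 (Design).** Offers are independent of the type. The probabilities $p_m=\mathbb P(M=m)$ are known and positive for $m=0,\dots,n+1$. Given $M=m$, all sets of $m$ members are equally likely to be offered.

Any Bernoulli design with an interior saturation qualifies. If the saturation is uniform on $[0,1]$, then $p_m=1/(n+2)$.

**Assumption 2 (Outcomes).** $Y_i=Y_i(D_i,B_i)$, where $Y_i(d,k)\in[0,1]$.

**Assumption 3 (One-sided Non-compliance).** $\mathcal D(A)\subseteq A$.

**Assumption 4 (Monotone Take-up).** If $A\subseteq A'$, then $\mathcal D(A)\subseteq\mathcal D(A')$.

Assumption 4 replaces IOR. It holds, for example, when offers grant access to a game of strategic complements and the group plays the least or the greatest equilibrium (Milgrom and Roberts, 1990). The threshold model of Granovetter (1978) is a special case.

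To define our parameters, imagine a lottery. Draw a member $i$ uniformly at random and fix her own offer at $z\in\{0,1\}$. Put her neighbors in a uniformly random order $\pi_1,\dots,\pi_n$. Let $A_t$ consist of the first $t$ of them, together with $i$ if $z=1$. Write

$$B(t)=|\mathcal D(A_t)\setminus\{i\}|,\qquad e(t)=\mathbb 1\{i\in\mathcal D(A_t)\}.$$

The lottery is only a device for the analysis and is not carried out. We call the level $k$ *reachable* if $k\le B(n)$. Let $C_z(k)$ be the value of $e(t)$ at the first $t$ with $B(t)\ge k$, or at $t=n$ if there is none. Define

$$\mu_z(k)=\mathbb E\big[Y_i(C_z(k),k)\big].$$

By Assumption 3, $\mu_0(k)=\mathbb E[Y_i(0,k)]$. Differences $\mu_0(k')-\mu_0(k)$ are the population average spillovers on the untreated studied by DGOS. The value $\mu_0(0)$ is identified from groups with $M=0$.

The variable $C_1(k)$ indicates that $i$ accepts an offer once her neighbors' take-up has reached $k$. Under IOR it is the usual complier indicator. The direct effect for these people is

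$$\mathbb E\big[Y_i(1,k)-Y_i(0,k)\mid C_1(k)=1\big]=\frac{\mu_1(k)-\mu_0(k)}{\mathbb E[C_1(k)]}. \tag{2}$$

Our target is any linear functional

$$\theta=\sum_{k=1}^n\psi(k)\,\mu_z(k),$$

with known weights $\psi$ of either sign and $\psi(0)=0$. Examples include a single level, a contrast between two ranges of levels, and the average slope in a linear random coefficients model. We write $\psi_+$ and $\psi_-$ for the positive and negative parts, $\|\psi\|_\infty=\max_k|\psi(k)|$, and $|\psi|_V=\sum_{k=1}^n|\psi(k)-\psi(k-1)|$. We call the weights *regular* if $\psi(k)=\Psi(k/n)/n$ for $k\ge1$, where $\Psi$ is a fixed function of bounded variation. Then $\|\psi\|_\infty\le|\psi|_V=O(1/n)$.

## 3. Identification

### 3.1 A Weighting Identity

At step $t$ of the lottery, $B(t)-B(t-1)$ neighbors join. Let $v(t)$ of them belong to the circle of the newly offered person $\pi_t$. We call a level $k$ *covered* if

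$$B(t)-v(t)<k\le B(t)\quad\text{for some }t,$$

and we write $\omega_z(k)$ for the probability of this event. With singleton circles, $k$ is covered if the count arrives at exactly $k$ at a step when the newly offered person accepts.

Suppose, for example, that Alice's neighbors are Bob, who always accepts, and Carol, who accepts only if Bob is treated. If Bob is offered first, the count runs $0,1,2$. If Carol is offered first, it runs $0,0,2$. Level two is always covered, and level one is covered half the time.

Although we see only one set of offers per group, we can estimate averages over covered levels. Let $V_{il}$ be the number of $i$'s neighbors in $\mathcal N_l$ who take up. Define the difference in means

$$J_i=\operatorname*{avg}_{l\ne i:\,Z_l=1}V_{il}\;-\operatorname*{avg}_{l\ne i:\,Z_l=0}V_{il},$$

where empty averages are zero. With singleton circles $J_i=B_i/T_i$, the statistic that DGOS use to estimate the share of compliers. For bounded functions $h_i(d,k)$ determined by the type, put

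$$\Gamma_z(h)=\frac1{p_M}\operatorname*{avg}_{i:\,Z_i=z}J_i\,h_i(D_i,B_i),$$

$$\|h_i\|=\sum_{k=1}^n\max_d|h_i(d,k)-h_i(d,k-1)|+\max_k|h_i(1,k)-h_i(0,k)|.$$

**Theorem 1.** *Under Assumptions 1, 3 and 4,*

$$\Big|\,\mathbb E[\Gamma_z(h)]-\mathbb E\Big[\sum_{k\text{ covered}}h_i(C_z(k),k)\Big]\Big|\le(\Delta-1)\,\mathbb E\|h_i\|.$$

With singleton circles the identity is exact. Its key feature is that a group is counted at most once at each level, however slowly its take-up moves. An unweighted average would count slow groups many times, and the speed of take-up may be correlated with outcomes.

### 3.2 Bounds and the Social Multiplier

When $\Delta>1$ we need a known constant $L$ with

$$\mathbb E\sum_{k=1}^n\max_d|Y_i(d,k)-Y_i(d,k-1)|\le L. \tag{3}$$

For instance, $L=2$ suffices if each $Y_i(d,\cdot)$ is monotone, in a direction that may vary across people. Put

$$\varepsilon=(\Delta-1)(L+2)\,|\psi|_V.$$

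When $\Delta=1$ we have $\varepsilon=0$, and (3) is not needed. Define the nonnegative functions

$$h_i^+(d,k)=\psi_-(k)+\psi(k)Y_i(d,k),\qquad h_i^-(d,k)=\psi_+(k)-\psi(k)Y_i(d,k).$$

Both are observed at $(D_i,B_i)$.

**Theorem 2.** *Under Assumptions 1–4, and (3) if $\Delta>1$, we have $\underline\theta\le\theta\le\overline\theta$, where*

$$\underline\theta=\mathbb E[\Gamma_z(h^+)]-\sum_k\psi_-(k)-\varepsilon,\qquad \overline\theta=\sum_k\psi_+(k)-\mathbb E[\Gamma_z(h^-)]+\varepsilon.$$

*The width satisfies*

$$0\le(\overline\theta-\underline\theta)-\sum_k|\psi(k)|\,[1-\omega_z(k)]\le3\varepsilon.$$

Taking $\Delta=1$, $z=0$ and $\psi$ a point mass gives (1). Replacing $Y_i(d,k)$ by $d$ bounds $\mathbb E[C_1(k)]$, so the theorem bounds every ingredient of the direct effect (2).

To interpret the width, suppose that $\mathbb E[\Gamma_z(1)]>0$ and define

$$\mathrm{SM}=\frac{\mathbb E[B(n)]}{\mathbb E[\Gamma_z(1)]}.$$

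The numerator is the total effect on take-up of offering treatment to every neighbor. The denominator is the part of that effect that occurs inside the circles of those offered. Both are identified. With singleton circles, SM is the ratio of the aggregate to the individual effect of an offer, the social multiplier of Glaeser et al. (2003).

**Corollary 1.** *Under the assumptions of Theorem 2:*

*(i) $\omega_z(k)\le\mathbb P(B(n)\ge k)$ for every $k$, and*

$$\frac{\sum_k[\mathbb P(B(n)\ge k)-\omega_z(k)]}{\sum_k\mathbb P(B(n)\ge k)}=1-\frac1{\mathrm{SM}}.$$

*(ii) If the circles are correct, then $\mathrm{SM}=1$.*

*(iii) If $\mathrm{SM}=1$ and every level with $\psi(k)\neq0$ is reachable almost surely, then $\overline\theta-\underline\theta\le3\varepsilon$ and $|\mathbb E[\Gamma_z(\psi Y)]-\theta|\le\varepsilon$.*

Thus one identified number tells the researcher whether her network is adequate. With singleton circles, $1/\mathrm{SM}$ is the take-up rate among the offered, averaged over $t=1,\dots,n$ offers, divided by its value at $t=n$. The comparison that DGOS use to test IOR therefore also measures what is lost when IOR fails.

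For regular weights, part (iii) gives point identification up to $O(\Delta/n)$. To see that this order cannot be improved, split the group into blocks of size $\Delta$ that take up only if the whole block is offered. The blocks are correct circles, and $Y_i(0,k)$ is observed only at multiples of $\Delta$. The outcomes $\mathbb 1\{k>j\Delta\}$ and $\mathbb 1\{k\ge(j+1)\Delta\}$ then generate the same data. If $\psi$ is a flat window containing these levels, their values of $\theta$ differ by $(\Delta-1)\|\psi\|_\infty$.

### 3.3 Sharpness

Theorem 2 uses only two moments of the data. We now show that the rest of the distribution cannot narrow the bounds for $\mu_0$. The reason is that each group is observed at one saturation. A gradual rise in take-up within every group then looks the same as a sudden rise within some groups. In the second case, the uncovered levels never occur, and outcomes at those levels can be anything.

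We begin with the large-group limit and no network data. A group has a type $\xi$ in a standard Borel space and a continuum of members $u\in(0,1]$. Its saturation $S$ is uniform on $[0,1)$ and independent of $\xi$, and offers are independent of $u$. An offered member accepts if $u\le c_\xi(S)$, where $c_\xi:[0,1)\to(0,1]$ is nondecreasing and right-continuous. The share treated is $X=Sc_\xi(S)$. IOR is the case in which $c_\xi$ is constant.

Outcomes $Y_\xi(u,d,x)\in[0,1]$ depend on own treatment $d$ and the share treated $x$. All functions are jointly measurable. We observe $S$ and the entire within-group distribution of offers, take-up and outcomes. Put

$$H_\xi(x)=\int_0^1Y_\xi(u,0,x)\,du,\qquad \mu(x)=\mathbb E[H_\xi(x)].$$

The mean outcome of the unoffered is $\bar Y=H_\xi(X)$. Let $P_s$ be the law of $c_\xi(s)$, and let $d_{TV}$ denote total variation distance.

**Theorem 3.** *(i) There are identified functions $0\le a\le b\le1$ such that, for every Borel set $E$,*

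$$\int_Ea(x)\,dx=\mathbb E\Big[\frac XS\,\bar Y\,\mathbb 1\{X\in E\}\Big],\qquad\int_Eb(x)\,dx=\mathbb E\Big[\frac XS\,\mathbb 1\{X\in E\}\Big].$$

*They satisfy $a\le\mu\le a+1-b$ almost everywhere.*

*(ii) Suppose that*

$$\Lambda_\infty=\sup_{s_0<\dots<s_m}\sum_{j=1}^md_{TV}(P_{s_{j-1}},P_{s_j})<\infty. \tag{4}$$

*Then for every measurable $\nu$ with $a\le\nu\le a+1-b$, there is a large-group population that has the same distribution of observables and has $\mu=\nu$ almost everywhere.*

Part (ii) describes the identified set for the whole curve, so the bounds for levels, contrasts and slopes are all sharp. Condition (4) involves only observables. It holds if the take-up rate has a density $f(s,c)$ that is absolutely continuous in $s$ with $\iint|\partial_sf|<\infty$. It excludes the case in which all groups share one strictly increasing take-up curve.

Note that $\int b=\mathbb E\int_0^1c_\xi(s)\,ds$. This equals the mean largest reachable share, $\mathbb E[c_\xi(1-)]$, only if $c_\xi$ is almost surely constant. Under (4), therefore, *every* monotone departure from IOR destroys point identification at some reachable levels.

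For an example, suppose that a share $\lambda+\beta x$ of members is willing to enroll when a share $x$ is treated. Then $c_\xi(s)=\lambda/(1-\beta s)$. At levels that every group can reach, the width is

$$1-b(x)=\mathbb E\left[\frac{\beta x}{\lambda+\beta x}\right].$$

Let $\beta=0.1$ and let $\lambda$ be uniform on $[0.25,0.45]$, so that take-up among the offered rises from 35% to 39% with saturation. The identified interval for $\mu(0.2)$ has width $0.1\log(47/27)\approx0.055$. Bounds that use only the exclusion restriction are $[0,1]$, because $X$ has no atoms.

One might hope to do better in finite groups by exploiting chance variation in who is offered, or by using the network more cleverly. The next result rules this out, up to an explicit remainder.

Consider a population in which take-up responds locally through the circles and globally through the number of offers. A group is described by a variable $\zeta$ in a standard Borel space and by random indices $c_0\le\dots\le c_{n+1}$. The variable $\zeta$ determines the potential outcomes, the circles, and a family of rules $\mathcal D_c$ that increase in the real index $c$. Each rule satisfies Assumptions 3–4 and has correct circles. Actual take-up is

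$$\mathcal D(A)=\mathcal D_{c_{|A|}}(A). \tag{5}$$

With singleton circles, this includes every monotone rule in which take-up depends on one's own offer and the number of offers. The analogue of (4) is

$$\Lambda=\sum_{m=1}^{n+1}\mathbb E\,d_{TV}\big(\mathrm{Law}(c_{m-1}\mid\zeta),\ \mathrm{Law}(c_m\mid\zeta)\big).$$

It stays bounded as $n$ grows if, given $\zeta$, the index has a density that changes smoothly with $m/n$. Let $\kappa$ be the number of $k$ at which $\psi(k)$ and $\psi(k-1)$ differ in sign, counting zero as its own sign.

**Theorem 4.** *Let $z=0$, and let the true population satisfy Assumptions 1–2 and (5). If $\Delta>1$, suppose that it satisfies (3) with $L-2\Lambda-2-\kappa$ in place of $L$. Put*

$$r=\Delta\sqrt{(n+1)\log(Gn)},\qquad \rho=2\varepsilon+(4r+8)(\Lambda+1)\|\psi\|_\infty.$$

*Let $[\ell_1,\ell_2]$ be any confidence interval for $\theta$ with coverage at least $1-\alpha$ in every population satisfying the assumptions of Theorem 2. Then, in the true population,*

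$$\mathbb P\big(\ell_1\le\underline\theta+\rho\ \text{ and }\ \ell_2\ge\overline\theta-\rho\big)\ge1-2\alpha-\frac4{Gn^2}.$$

For regular weights and bounded $\Lambda$ and $L$, the remainder $\rho$ is of order $\Delta\sqrt{\log(Gn)/n}$. For fixed $\Delta$, it vanishes whenever $\log G=o(n)$ and $n\to\infty$.

### 3.4 Other Forms of Take-up and Interaction

*Two-sided non-compliance.* Without Assumption 3, Theorems 1 and 2 hold with $\Delta$ in place of $\Delta-1$. The only difference in interpretation is that $C_0(k)$ need not be zero.

*Non-anonymous interactions.* Suppose that Alice's outcome depends on which neighbors are treated. Rank them by the lottery step at which they take up, placing those who never do last and breaking ties by lottery order. Let $Y_i(d,k)$ be her outcome when the first $k$ are treated. Theorems 1 and 2 hold as stated, because their proofs work one lottery at a time. The parameter is now the effect of filling $k$ places from a random waiting list.

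*Non-monotone take-up.* Assumption 4 fails when take-up decisions are substitutes, as they may be with vaccines. Two useful results survive.

**Proposition 1.** *Let Assumptions 1–3 hold and let $z=0$.*

*(i) If the circles are correct, then*

$$\Big|\mathbb E[\Gamma_0(h)]-\mathbb E\sum_{k=1}^{B(n)}h_i(0,k)\Big|\le2n\Delta^2\,\mathbb E\max_k|h_i(0,k)-h_i(0,k-1)|.$$

*(ii) Use singleton circles. Suppose that $\mathcal D(A\cup\{l\})\subseteq\mathcal D(A)\cup\{l\}$ and $|\mathcal D(A\cup\{l\})|\ge|\mathcal D(A)|$ for all $A$ and $l$. Then for every $k\ge1$ and Borel set $E$,*

$$\mathbb P\big(Y_i(0,k)\in E,\ B(n)\ge k\big)\le\mathbb E\big[\Gamma_0(\mathbb 1\{B_i=k,\ Y_i\in E\})\big].$$

If $\Psi$ and the outcomes are Lipschitz in the share treated and $\Psi(0)=0$, the error in part (i) is $O(\Delta^2/n)$, whatever the sign of the interactions. In part (ii), the measure on the left has known total mass and is dominated by an identified measure. Trimming as in Lee (2009) therefore bounds $\mathbb E[Y_i(0,k)\mid B(n)\ge k]$.

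## 4. Estimation and Inference

Estimate $\underline\theta$ and $\overline\theta$ by replacing $\mathbb E[\Gamma_z(h^\pm)]$ with means over the $G$ groups. Call the estimators $\widehat\theta_1$ and $\widehat\theta_2$, and put $K=\Delta\|\psi\|_\infty/\min_mp_m$.

**Theorem 5.** *Under the assumptions of Theorem 2, both estimators are unbiased for their respective bounds.*

*(i) With $q=K\sqrt{2\log(2/\alpha)/G}$, the interval $[\widehat\theta_1-q,\ \widehat\theta_2+q]$ contains $[\underline\theta,\overline\theta]$ with probability at least $1-\alpha$.*

*(ii) If $\sigma^2=\mathrm{Var}\,\Gamma_z(h^+)>0$, the distribution function of $\sqrt G(\widehat\theta_1-\underline\theta)/\sigma$ is uniformly within $K/(\sigma\sqrt G)$ of the standard normal. The same holds for the upper bound with $h^-$ in place of $h^+$.*

With a uniform saturation and regular weights, $K\le2\Delta\|\Psi\|_\infty$ at every group size. In the populations of Theorem 4, the interval in part (i) then exceeds the length that any valid procedure needs by $O\big(\Delta/\sqrt G+\Delta\sqrt{\log(Gn)/n}\big)$.

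The design matters. With large groups and only a few saturations, some $p_m$ are tiny and $K$ is large. This is the price of leaving the outcome function unrestricted, and it argues for spreading saturations finely. With singleton circles, one may also set $1/p_m$ to zero for rare values of $m$. The omitted terms are nonnegative, so the bounds remain valid.

## 5. Conclusion

We have shown what a randomized saturation experiment reveals about average spillovers when take-up decisions are complements. Randomization within groups measures the part of the first stage that is individual or local. Weighting by it recovers outcomes at the take-up levels that this part accounts for. The remaining levels are not identified, and the social multiplier determines how many there are. Data on who influences whom can close the gap.

Some questions remain. We have not proved sharpness for the direct effect or for the trimming bounds under substitutes. Restrictions such as linearity may also narrow the bounds, and finding the identified set under them would be useful for experiments with few saturations.

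## Appendix A. Proofs

**Proof of Theorem 1.** Condition on $M=t+z$. By Assumption 1, averaging over members with $Z_i=z$ has the same expectation as drawing $i$ uniformly and offering treatment to $A_t$. The factor $1/p_M$ cancels the probability of the conditioning event. Hence

$$\mathbb E[\Gamma_z(h)]=\sum_{t=0}^n\mathbb E[J(t)F(t)],\qquad F(t)=h_i(e(t),B(t)),$$

where $J(t)$ is the value of $J_i$ under the offers $A_t$.

Let $V_l(t)$ be the value of $V_{il}$ under $A_t$. Given the type, $i$ and $A_t$, the person $\pi_t$ is uniform among the offered neighbors, and $\pi_{t+1}$ is uniform among the unoffered neighbors. So

$$\mathbb E[J(t)F(t)]=\mathbb E[V_{\pi_t}(t)F(t)]-\mathbb E[V_{\pi_{t+1}}(t)F(t)],$$

with the first term absent at $t=0$ and the second absent at $t=n$. Write $w(t)=V_{\pi_t}(t-1)$ and $v(t)=V_{\pi_t}(t)-w(t)$. Under Assumption 4 this agrees with the definition of $v(t)$ in the text. Summing over $t$ gives

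$$\mathbb E[\Gamma_z(h)]=\mathbb E\sum_{t=1}^n\Big\{v(t)F(t)+w(t)\,[F(t)-F(t-1)]\Big\}. \tag{A.1}$$

This identity uses only Assumption 1.

Now fix the type and the lottery. By Assumption 4, $B$ and $e$ are nondecreasing and $0\le v(t)\le B(t)-B(t-1)$. The sets

$$I_t=\{k:\ B(t)-v(t)<k\le B(t)\}$$

are therefore disjoint. Their union is the set of covered levels, and $C_z(k)=e(t)$ for $k\in I_t$. Put

$$\tau_t=\sum_{k=B(t-1)+1}^{B(t)}\max_d|h_i(d,k)-h_i(d,k-1)|,\qquad\delta=\max_k|h_i(1,k)-h_i(0,k)|.$$

The set $I_t$ has $v(t)$ elements, and it includes $B(t)$ if it is nonempty. Thus

$$\Big|v(t)F(t)-\sum_{k\in I_t}h_i(e(t),k)\Big|\le(v(t)-1)_+\,\tau_t,$$

$$|F(t)-F(t-1)|\le\tau_t+\delta\,[e(t)-e(t-1)].$$

We claim that $w(t)+(v(t)-1)_+\le\Delta-1$. If $v(t)\ge1$, this follows from $w(t)+v(t)\le\Delta$. If $v(t)=0$, it holds because $\pi_t$ belongs to her own circle and, by Assumption 3, is untreated at step $t-1$.

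The sum in (A.1) therefore differs from $\sum_{k\text{ covered}}h_i(C_z(k),k)$ by at most

$$(\Delta-1)\sum_t\big\{\tau_t+\delta\,[e(t)-e(t-1)]\big\}\le(\Delta-1)\|h_i\|.$$

Take expectations. Without Assumption 3 the claim holds with $\Delta$ on the right, which gives the extension in Section 3.4. ∎

**Proof of Theorem 2.** We have $h_i^+=\psi_+Y_i+\psi_-(1-Y_i)$. Hence

$$|h_i^+(d,k)-h_i^+(d,k-1)|\le|\psi(k)-\psi(k-1)|+\|\psi\|_\infty|Y_i(d,k)-Y_i(d,k-1)|,$$

and $|h_i^+(1,k)-h_i^+(0,k)|\le\|\psi\|_\infty\le|\psi|_V$. So $(\Delta-1)\mathbb E\|h_i^+\|\le\varepsilon$. The same bound holds for $h_i^-$ and for $\psi Y_i$.

Since $h_i^+\ge0$, its sum over covered levels is at most its sum over all levels. The latter has expectation $\theta+\sum\psi_-$. Theorem 1 gives

$$\mathbb E[\Gamma_z(h^+)]-\varepsilon\le\theta+\sum_k\psi_-(k),$$

which is the lower bound. The upper bound follows in the same way, because the sum of $h_i^-$ over all levels has expectation $\sum\psi_+-\theta$.

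Finally, $h^++h^-=|\psi|$, so the width equals $\sum|\psi|-\mathbb E[\Gamma_z(|\psi|)]+2\varepsilon$. By Theorem 1, $\mathbb E[\Gamma_z(|\psi|)]$ is within $(\Delta-1)|\psi|_V\le\varepsilon$ of $\sum|\psi|\,\omega_z$. ∎

**Proof of Corollary 1.** Covered levels are reachable. Theorem 1 with $h=1$, for which $\|h\|=0$, gives $\sum_k\omega_z(k)=\mathbb E[\Gamma_z(1)]$. Also $\sum_k\mathbb P(B(n)\ge k)=\mathbb E[B(n)]$. This proves (i).

If the circles are correct, then $v(t)=B(t)-B(t-1)$. Since $B(0)=0$, every reachable level is covered, which proves (ii).

If $\mathrm{SM}=1$, part (i) shows that every reachable level is covered almost surely. Under the conditions of (iii), then, $\omega_z=1$ wherever $\psi\ne0$. Apply Theorem 2, and Theorem 1 with $h=\psi Y$. ∎

The two sharpness proofs share the following lemma.

**Lemma A.1.** *Let $P_0,\dots,P_m$ be stochastically nondecreasing laws on the real line. There is a random sequence $\tilde c_0\le\dots\le\tilde c_m$ with $\tilde c_j\sim P_j$ and $\mathbb P(\tilde c_j\ne\tilde c_{j-1})\le d_{TV}(P_{j-1},P_j)$.*

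*Proof.* Let $R=P_{j-1}\wedge P_j$. The measures $P_{j-1}-R$ and $P_j-R$ both have mass $\delta=d_{TV}(P_{j-1},P_j)$. Subtracting $R$ preserves the order of their distribution functions. With probability $1-\delta$, draw a common value from $R$, normalized. Otherwise, evaluate the quantile functions of the two normalized remainders at one uniform variable. The resulting pair is ordered and has the required marginals. Join these pairwise laws into a Markov chain. ∎

**Proof of Theorem 3.** *Part (i).* Fix $\xi$ and write $\phi(s)=sc_\xi(s)$, a strictly increasing function. For $s_1<s_2$,

$$\int_{s_1}^{s_2}c_\xi(s)\,ds\le c_\xi(s_2)(s_2-s_1)\le\phi(s_2)-\phi(s_1). \tag{A.2}$$

So the image of the measure $c_\xi(s)\,ds$ under $\phi$ gives every interval at most its length. It is therefore dominated by Lebesgue measure.

Integrate $H_\xi\mathbb 1_E$ and $(1-H_\xi)\mathbb 1_E$ against this image, and take expectations over $\xi$. Since $X/S=c_\xi(S)$, the densities $a$ and $b$ exist and satisfy $0\le a\le\mu$ and $0\le b-a\le1-\mu$ almost everywhere.

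*Part (ii), Step 1: take-up.* We construct a random nondecreasing step function $\tilde c$, with finitely many steps and independent of $S$, such that

$$(S,\tilde c(S))\overset d=(S,c_\xi(S)). \tag{A.3}$$

Apply Lemma A.1 to $P_0,P_{1/m},\dots,P_{(m-1)/m}$. Extend the result to a right-continuous step function $c^m$ on $[0,1)$. Its expected number of jumps is at most $\Lambda_\infty$.

By Helly's theorem, the nondecreasing right-continuous functions from $[0,1)$ to $[0,1]$ form a compact space in the $L^1$ metric. A subsequence of $c^m$ therefore converges in law to some $\tilde c$. The functions taking at most $j+1$ values form a closed set, as one sees by passing to a subsequence along which those values converge. By Markov's inequality and the portmanteau theorem, $\tilde c$ lies in this set with probability at least $1-\Lambda_\infty/(j+1)$. Thus $\tilde c$ almost surely has finitely many steps.

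For continuous $f$ on $[0,1]^2$, the map $c\mapsto\int f(s,c(s))\,ds$ is bounded and continuous. Along the subsequence,

$$\mathbb E f(S,\tilde c(S))=\lim\mathbb E f\big(S,c_\xi(\lfloor mS\rfloor/m)\big)=\mathbb E f(S,c_\xi(S)),$$

because $c_\xi$ is almost surely continuous at $S$. This proves (A.3). It also shows that $\tilde c$ is almost surely positive on every step.

*Step 2: outcomes.* We use the transfer theorem (Kallenberg, 2002, Theorem 6.10). It provides a measurable map $\Xi$ such that, given (A.3) and an independent uniform variable $U$,

$$\big(S,\ \tilde c(S),\ \Xi(S,\tilde c(S),U)\big)\overset d=\big(S,\ c_\xi(S),\ \xi\big). \tag{A.4}$$

The new group has type $(\tilde c,U)$. Let $\mathcal V$ be the range of the strictly increasing map $s\mapsto s\tilde c(s)$. Define

$$\tilde Y(u,d,x)=\begin{cases}Y_{\Xi(s,\tilde c(s),U)}(u,d,x)&\text{if }x=s\tilde c(s)\in\mathcal V,\\[4pt] \dfrac{\nu(x)-a(x)}{1-b(x)}&\text{if }x\notin\mathcal V,\end{cases}$$

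reading the ratio as zero when $b(x)=1$. These outcomes lie in $[0,1]$ and do not depend on the realized $S$. The observables are determined by the saturation, the take-up rate, and the outcomes at the realized share treated. By (A.4), their law is unchanged. In particular, so are $a$ and $b$.

*Step 3: the curve.* On each step, $s\tilde c(s)$ is linear with slope $\tilde c(s)$. The image of $\tilde c(s)\,ds$ is therefore exactly Lebesgue measure on $\mathcal V$. Writing $\tilde H$ for the new group mean, we obtain

$$a(x)=\mathbb E[\tilde H(x)\mathbb 1\{x\in\mathcal V\}],\qquad b(x)=\mathbb P(x\in\mathcal V)$$

almost everywhere. Hence $\mathbb E[\tilde H(x)]=a(x)+[\nu(x)-a(x)]=\nu(x)$. ∎

**Proof of Theorem 4.** *Step 1: an equivalent population.* Conditional on $\zeta$, replace $(c_m)$ by the sequence of Lemma A.1 with the same conditional marginals. The construction uses only quantile functions and minima of measures, so it is measurable in $\zeta$. Call the new population $Q$, and keep the notation $c_m$ for its indices.

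Given $M=m$, the data depend only on $\zeta$, $c_m$ and the offered set. So $Q$ has exactly the true distribution of data. It satisfies Assumptions 1–4 and has the same distribution of potential outcomes. Its number of jumps $N=\#\{m:c_m\ne c_{m-1}\}$ satisfies $\mathbb EN\le\Lambda$.

*Step 2: concentration.* Fix a group of $Q$. Let $x_m$ be the mean of $|\mathcal D_{c_m}(A)|$ over sets $A$ of size $m$. Then $x_0=0$ and $x_m$ is nondecreasing. If $c_m=c_{m-1}$, then $x_m-x_{m-1}\le\Delta$.

Each rule is monotone with correct circles. Exchanging one member of $A$ for another therefore changes $|\mathcal D_{c_m}(A)|$ by at most $\Delta$. Reveal a uniform $A$ one draw at a time. Two values of a given draw can be coupled, by transposing them in the later draws, so that the final sets differ by at most one exchange. The increments of the resulting Doob martingale thus have conditional range at most $\Delta$. The Azuma–Hoeffding inequality (McDiarmid, 1989) gives, for $m\ge1$,

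$$\mathbb P\big(\big||\mathcal D_{c_m}(A)|-x_m\big|>r\big)\le2e^{-2r^2/(m\Delta^2)}\le\frac2{(Gn)^2}. \tag{A.5}$$

*Step 3: two alternatives.* Call a level $k$ *remote* if $|k-x_m|>r+1$ for every $m$. Remoteness depends only on the group's type. Form $Q^+$ from $Q$ by setting $Y_i(d,k)=\mathbb 1\{\psi(k)>0\}$ at remote levels. Form $Q^-$ by using $\mathbb 1\{\psi(k)<0\}$ instead.

Since $2r+2>\Delta$, a remote level lies either in a gap $(x_{m-1},x_m)$ at a jump, or above $x_{n+1}$. The remote levels thus form at most $N+1$ intervals. The modification raises the sum in (3) by at most $2(N+1)+\kappa$. So $Q^+$ and $Q^-$ satisfy the assumptions of Theorem 2.

Every $B_i$ is within one of the group's total take-up. By (A.5), the probability that any of the $G$ groups has an observed remote level is at most $2/(Gn^2)$. The sample distributions under $Q^\pm$ are therefore within this total variation distance of the true one. It follows that, in the true population, $[\ell_1,\ell_2]$ contains both $\theta(Q^+)$ and $\theta(Q^-)$ with probability at least $1-2\alpha-4/(Gn^2)$.

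*Step 4: the alternatives nearly attain the bounds.* Compute $h_i^-$ from the unmodified outcomes of $Q$. The modification in $Q^+$ makes this function zero at remote levels, so

$$\theta(Q^+)=\sum_k\psi_+(k)-\mathbb E\sum_{k\text{ not remote}}h_i^-(0,k).$$

Theorem 1, applied to $Q$, gives

$$\overline\theta\le\sum_k\psi_+(k)-\mathbb E\sum_{k\text{ covered}}h_i^-(0,k)+2\varepsilon.$$

Let $W$ count the levels that are neither remote nor covered. Since $0\le h_i^-\le\|\psi\|_\infty$,

$$\overline\theta-\theta(Q^+)\le2\varepsilon+\|\psi\|_\infty\,\mathbb EW. \tag{A.6}$$

Because $i$ is uniform and unoffered, $A_t$ is a uniform $t$-subset of the group, and $B(t)=|\mathcal D_{c_t}(A_t)|$. By (A.5), outside an event of probability $2n/(Gn)^2$ we have $|B(t)-x_t|\le r$ for all $t\le n$. Suppose that this holds.

If $c_t=c_{t-1}$, every level in $(B(t-1),B(t)]$ is covered. An uncovered level therefore lies either in $(x_{t-1}-r,\ x_t+r]$ for some jump $t$, or above $x_n-r$. Suppose that it is also not remote. Since $x_m$ is nondecreasing, it is within $r+1$ of $x_{t-1}$ or $x_t$ in the first case, and within $r+1$ of $x_n$ or $x_{n+1}$ in the second. Hence $W\le(4r+6)(N+1)$.

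On the exceptional event, $W\le n$. Altogether,

$$\mathbb EW\le(4r+6)(\Lambda+1)+2\le(4r+8)(\Lambda+1).$$

By (A.6), $\theta(Q^+)\ge\overline\theta-\rho$. The same argument with $h^+$ gives $\theta(Q^-)\le\underline\theta+\rho$. Combining these with Step 3 completes the proof. ∎

**Proof of Proposition 1.** For (i), correct circles give $v(t)=B(t)-B(t-1)$ in (A.1), with $|v(t)|\le\Delta$ and $w(t)\le\Delta$. Let

$$\lambda=\max_k|h_i(0,k)-h_i(0,k-1)|,\qquad\Phi(b)=\sum_{k=1}^bh_i(0,k).$$

Whatever the sign of $v(t)$, the term $v(t)F(t)$ is within $\Delta^2\lambda$ of $\Phi(B(t))-\Phi(B(t-1))$. Also $w(t)|F(t)-F(t-1)|\le\Delta^2\lambda$. Sum over $t$ and use $B(0)=0$.

For (ii), singleton circles give $w(t)=0$ and $v(t)=\mathbb 1\{\pi_t\in\mathcal D(A_t)\}$. The hypothesis implies that $B$ rises in steps of zero or one, and that $v(t)=1$ whenever it rises. If $B(n)\ge k$, some step therefore has $B(t)=k$ and $v(t)=1$. Apply (A.1) to $h_i(d,k')=\mathbb 1\{k'=k,\ Y_i(d,k')\in E\}$, and keep only that step. ∎

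**Proof of Theorem 5.** Since $|J_i|\le\Delta$ and $0\le h_i^\pm\le\|\psi\|_\infty$, the variables $\Gamma_z(h^\pm)$ lie in $[-K,K]$. They are independent and identically distributed across groups, and their sample means are unbiased.

By Hoeffding's inequality, each of the events $\widehat\theta_1-q>\underline\theta$ and $\widehat\theta_2+q<\overline\theta$ has probability at most $e^{-Gq^2/(2K^2)}=\alpha/2$. This proves (i).

The third absolute central moment of $\Gamma_z(h^+)$ is at most $2K\sigma^2$. The Berry–Esseen inequality holds for identically distributed summands with a constant below $1/2$ (Shevtsova, 2011), which gives (ii). ∎
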